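\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of regularity for nilpotent extensions of minimal rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}\frenchspacing

\begin{abstract}
Greschonig and Hab\"ock proved that a recurrent topological cocycle with values in a nilpotent locally compact group is regular whenever its base is a minimal rotation on a locally connected compact group, and that its essential ranges are then almost connected.
We give a short, self-contained proof of both statements.
It consists of a first exit argument, a pigeonhole argument and an induction along the upper central series.
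Local connectedness is not used, so the results hold for every minimal rotation on a compact metric group.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the regularity theorem of Greschonig and Hab\"ock \cite{GrH}.
That theorem goes back to the work of Atkinson \cite{A} on $\R^d$-valued cocycles over rotations of a torus.
Over arbitrary minimal rotations, regularity of recurrent cocycles was proved by Lema\'nczyk and Mentzen \cite{LM} for real cocycles, by Mentzen \cite{M} for abelian groups without compact subgroups, and by Kulagin \cite{K} for all abelian and all discrete groups.
The paper \cite{GrH} treats nilpotent groups and assumes a locally connected base.
Under the same assumption Hab\"ock and Kulagin \cite{HK} improved its compactness criterion and found a second proof for connected nilpotent Lie groups, which relies on parts of \cite{GrH} and on a theorem of Dani about conjugacy classes of subgroups.

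Throughout, $T$ is a minimal rotation on a compact metrisable group $X$, and $\delta$ is an invariant metric on $X$.
Thus $T$ is an isometry, and all its forward orbits and backward orbits are dense.
Further, $G$ is a nilpotent locally compact second countable (l.c.s.) group, and $f\colon X\longrightarrow G$ is continuous.
We write $S$ for the \emph{skew product} on $X\times G$, whose powers define the \emph{cocycle} $f(n,x)$:
\begin{equation*}
S(x,g)=\big(Tx,f(x)g\big),\qquad S^n(x,g)=\big(T^nx,f(n,x)g\big)\quad(n\in\Z).
\end{equation*}
The following notions are those of \cite{GrH}.

\begin{defi}
The \emph{essential range} $E_x(f)$ at $x\in X$ consists of all limits in $G$ of sequences $f(n_k,x_k)$ with $n_k\neq0$, $x_k\to x$ and $T^{n_k}x_k\to x$.
The cocycle is \emph{recurrent} if $\one\in E_x(f)$ for every $x\in X$.
It is \emph{regular} if the $S$-orbit closure of some point of $X\times G$ projects onto $X$.
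\end{defi}

We shall prove that every recurrent cocycle is regular (Theorem \ref{t:reg}) and has almost connected essential ranges (Theorem \ref{t:ess}).
For nilpotent groups the removal of local connectedness appears to be new.

The proof in \cite{GrH} begins with a structure theory of surjective orbit closures, first for general and then for nilpotent groups.
It goes on to construct continuous families of conjugate subgroups of the essential ranges, uses connectedness to control the essential ranges at non-generic points, and uses it again, together with theorems of Gottschalk and Hedlund, to obtain compactness.
None of these steps is needed here.
In Section \ref{s:compact} we work inside an invariant bundle, where a single quotient group replaces the families of subgroups, and we derive a compactness criterion from one estimate, Lemma \ref{l:exit}.
In Section \ref{s:reg} we apply this criterion once for each term of the upper central series.
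Apart from elementary topology, the regularity proof uses only Baire's theorem and the existence of a proper invariant metric on $G$.

Several ideas are borrowed.
The induction over central extensions, with the observation that each level normalises the next, comes from \cite{GrH}, as does the use of the fact that a nontrivial conjugacy class of a nilpotent group stays away from the identity.
Proposition \ref{p:compact} is a relative of Atkinson's lemma and of its versions in \cite{GrH} and \cite{HK}, the latter of which also has a hypothesis at one point only.
Moving along an orbit as a substitute for connectedness is known for abelian and discrete groups (cf.\ \cite{LM}, \cite{K}), and taking limits at first exit times is a standard device of stability theory.
Our pigeonhole argument is the one behind Weil's lemma on monothetic groups \cite[(9.1)]{HR}.
Finally, Lemma \ref{l:generic} is a form of the generic equality of orbit closures and prolongations (cf.\ \cite{AG}, \cite{GrH}).
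All of these ingredients are proved below in the form in which we use them.

\section{Compact orbit closures in nilpotent extensions}\label{s:compact}

The group $G$ acts on $X\times G$ from the right by $(x,g)h=(x,gh)$.
This action commutes with $S$, so expressions like $S^nyh$ need no brackets.
For a closed subgroup $N$ of $G$, the letter $S$ also denotes the induced homeomorphism of $X\times G/N$, and $\pi$ denotes the projection to $X$.

By a theorem of Struble \cite{S}, an l.c.s. group has a compatible right invariant metric $\rho$ which is \emph{proper}, i.e. whose closed balls are compact.
We give $X\times G/N$ the metric
\begin{equation*}
d\big((x,gN),(x',g'N)\big)=\delta(x,x')+\inf_{h\in N}\rho(g,g'h).
\end{equation*}
The quotient map $G\longrightarrow G/N$ takes open balls onto open balls of the same radius, so $d$ is compatible and proper.
Right translation by an element which normalises $N$ is an isometry of $d$.

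\begin{defi}
Let $L$ be a closed subgroup of $G$.
A set $P\subseteq X\times G$ with $SP=P$ is an \emph{invariant $L$-bundle} if $P=\{(x,g):gL=\gamma(x)\}$ for a continuous map $\gamma\colon X\longrightarrow G/L$.
\end{defi}

For the rest of this section we fix an invariant $L$-bundle $P$ and a closed normal subgroup $N$ of $L$, and we put
\begin{equation*}
M=P/N\subseteq X\times G/N,\qquad \Lambda=L/N.
\end{equation*}
The set $M$ is closed and $S$-invariant.
The nilpotent group $\Lambda$ acts continuously on $M$ by isometries commuting with $S$, and for each $p\in M$ the map $g\mapsto pg$ is a homeomorphism of $\Lambda$ onto the fibre of $M$ through $p$.
If $p_k,p\in M$ and $\pi(p_k)\to\pi(p)$, then $p_ka_k\to p$ for suitable $a_k\in\Lambda$, because $\gamma$ is continuous and $G\longrightarrow G/L$ is open.
The compactness of $X$ and the minimality of $T$ therefore give:
\begin{enumerate}
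\item[(a)] For every sequence $p_k\in M$ there are $a_k\in\Lambda$ such that $p_ka_k$ has a convergent subsequence.
\item[(b)] For every $p\in M$, both $\{S^jpa:j\geq0,\ a\in\Lambda\}$ and $\{S^{-j}pa:j\geq0,\ a\in\Lambda\}$ are dense in $M$.
\end{enumerate}
Let $R$ be the closure of $\{(p,S^np):p\in M,\ n\in\Z\}$ in $M\times M$.
It is invariant under the diagonal actions of $S$ and of $\Lambda$.

\begin{prop}[Compactness criterion]\label{p:compact}
Let $f$ be recurrent and let $p_0\in M$.
If the identity is an isolated point of $\{g\in\Lambda:(p_0,p_0g)\in R\}$, then the orbit closure of $p_0$ is compact.
\end{prop}

The proof rests on the following lemma, by which a power of $S$ that almost fixes one point of $M$ almost fixes all of them.
We put
\begin{equation*}
\varphi_n(p)=d(p,S^np),\qquad \|n\|=\sup_{p\in M}\varphi_n(p).
\end{equation*}

\begin{lem}\label{l:exit}
Under the assumptions of Proposition \ref{p:compact}, for every $\varepsilon>0$ there is an $\eta>0$ such that $\|n\|\leq\varepsilon$ whenever $\varphi_n(p)<\eta$ for some $p\in M$.
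\end{lem}

\begin{proof}
We may take $\varepsilon$ so small that
\begin{equation}\label{e:isolated}
(p_0,p_0g)\in R\enspace\text{and}\enspace d(p_0,p_0g)\leq\varepsilon\quad\Longrightarrow\quad g=\one.
\end{equation}
Suppose that $\varphi_{n_k}(p_k)\to0$ while $\|n_k\|>\varepsilon$.
Each $\varphi_n$ is continuous and $\Lambda$-invariant, so by (a) we may assume that $p_k$ converges.
Then $S^{n_k}p_k$ has the same limit, and hence $\varphi_{n_k}(S^jp_k)\to0$ for every fixed $j$.
By (b) there is a least $j_k\geq0$ with $\varphi_{n_k}(S^{j_k}p_k)>\varepsilon$, and we have just seen that $j_k\to\infty$.

Using (a) again, we pass to a subsequence and choose $b_k\in\Lambda$ so that the points $q_k=S^{j_k-1}p_kb_k$ converge to some $q\in M$.
Since $d(q_k,S^{n_k}q_k)\leq\varepsilon$, we may assume that $S^{n_k}q_k$ converges as well.
As $T$ is an isometry,
\begin{equation*}
\delta\big(\pi(q_k),T^{n_k}\pi(q_k)\big)=\delta\big(\pi(p_k),T^{n_k}\pi(p_k)\big)\to0,
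\end{equation*}
so the limit of $S^{n_k}q_k$ has the form $qg$ with $g\in\Lambda$.
Thus $(q,qg)\in R$, and the choice of $j_k$ gives in the limit
\begin{equation}\label{e:exit}
d(Sq,Sqg)\geq\varepsilon,\qquad d(S^{-j}q,S^{-j}qg)\leq\varepsilon\quad\text{for all }j\geq0.
\end{equation}
In particular $g\neq\one$.

Now we follow $q$ backwards to $p_0$.
By (b) there are $m_k\geq0$ and $a_k\in\Lambda$ with $u_k=S^{-m_k}qa_k\to p_0$.
For $g_k=a_k^{-1}ga_k$ we have $u_kg_k=S^{-m_k}qga_k$, so $(u_k,u_kg_k)\in R$, and $d(u_k,u_kg_k)\leq\varepsilon$ by \eqref{e:exit}.
It follows that $d(p_0,p_0g_k)\leq\varepsilon+2d(p_0,u_k)$.
Hence the sequence $g_k$ has a limit point in $\Lambda$, and by \eqref{e:isolated} this limit point is $\one$.

On the other hand, $g\in\Lambda_{i+1}\smallsetminus\Lambda_i$ for two consecutive terms of the upper central series of $\Lambda$.
All conjugates of $g$ then lie in the closed set $g\Lambda_i$, which does not contain $\one$.
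This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:compact}]
Clearly $\|-n\|=\|n\|$ and $\|m+n\|\leq\|m\|+\|n\|$.
Since $\varphi_n(x,gN)\leq\delta(x,T^nx)+\rho(\one,f(n,x))$, recurrence and Lemma \ref{l:exit} provide for each $k\geq1$ an integer $n\neq0$ with $\|n\|\leq1/k$.
Taking $r=k|n|$, we see that there are arbitrarily large $r$ with $\|r\|\leq1$.

Let $\eta$ correspond to $\varepsilon=1$ in Lemma \ref{l:exit}, and put $A=\{n\in\Z:\|n\|\leq2\}$.
The points $S^np_0$ with $n\in A$ lie in the compact ball $B$ of radius $2$ about $p_0$.
So there is a finite set $F\subseteq A$ such that every $n\in A$ satisfies $d(S^mp_0,S^np_0)<\eta$ for some $m\in F$, and then $\|n-m\|\leq1$.
Fix $r>\max F$ with $\|r\|\leq1$ and put $b=r-\min F$.
For $n$ and $m$ as above we obtain
\begin{equation*}
n-m+r\in A\qquad\text{and}\qquad n<n-m+r\leq n+b.
\end{equation*}
Thus every element of $A$ is followed by another one within distance $b$.
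As $0\in A=-A$, we conclude that $\Z=A+\{0,\dots,b\}$.
The orbit of $p_0$ therefore lies in the compact set $B\cup SB\cup\dots\cup S^bB$.
\end{proof}

\section{Regularity and essential ranges}\label{s:reg}

Let $\{\one\}=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_c=G$ be the upper central series of $G$; its terms are closed normal subgroups.
For $y\in Y=X\times G$ we put
\begin{equation*}
O_i(y)=\{S^nyz:n\in\Z,\ z\in Z_i\},
\end{equation*}
so that $O_i(yg)=O_i(y)g$ for all $g\in G$.
These sets are the classes of an equivalence relation, whose closure in $Y\times Y$ we call $R_i$.
The set $R_i$ is symmetric and invariant under the diagonal action of $G$.

\begin{lem}\label{l:generic}
There is a point $y_0\in Y$ such that for $0\leq i\leq c$ the set $C_i=\overline{O_i(y_0)}$ satisfies
\begin{equation}\label{e:generic}
C_i=\{y\in Y:(y_0,y)\in R_i\}.
\end{equation}
Moreover, $H_i=\{g\in G:y_0g\in C_i\}$ is a closed subgroup which contains $Z_i$, and $C_iH_i=C_i$.
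\end{lem}

\begin{proof}
Let $U$ run through a countable base of $Y$.
The sets $O_i(U)=\bigcup_{y\in U}O_i(y)$ are open, so by Baire's theorem some point $y_0$ lies on the boundary of none of them.
If $(y_0,y)\in R_i$ and $U$ is a basic neighbourhood of $y$, then $y_0$ lies in the closure of $O_i(U)$, hence in $O_i(U)$, and so $O_i(y_0)$ meets $U$.
Thus $y\in C_i$.
The other inclusion in \eqref{e:generic} is trivial.

The set $H_i$ is closed and contains $Z_i$.
If $g\in H_i$, then $C_ig=\overline{O_i(y_0g)}\subseteq C_i$, so $C_iH_i=C_i$ and $H_i$ is a semigroup.
Translating $(y_0,y_0g)\in R_i$ by $g^{-1}$ gives $(y_0g^{-1},y_0)\in R_i$, and hence $g^{-1}\in H_i$ by symmetry and \eqref{e:generic}.
\end{proof}

We come to the main theorem.
Its conclusion is called strong regularity in \cite{HK}.

\begin{theo}[Regularity]\label{t:reg}
Let $T$ be a minimal rotation on a compact metrisable group $X$, and let $f$ be a continuous recurrent cocycle over $T$ with values in a nilpotent l.c.s. group $G$.
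Then some $S$-orbit closure $C$ is an invariant $H$-bundle for a closed subgroup $H$ of $G$.
In particular $f$ is regular.
\end{theo}

\begin{proof}
We show by downward induction that $C_i$ is an invariant $H_i$-bundle.
The theorem follows with $H=H_0$ and $C=C_0$, the orbit closure of $y_0$.
For $i=c$ we have $C_c=Y$ by minimality, and $H_c=G$.
Suppose that $P=C_{i+1}$ is an invariant $L$-bundle, where $L=H_{i+1}$, and put $N=H_i\subseteq L$.
We claim that
\begin{equation}\label{e:spread}
(y,S^nyh)\in R_i\qquad\text{for all }y\in P,\ h\in N,\ n\in\Z.
\end{equation}
As $R_i$ is closed, it is enough to consider $y=S^my_0z$ with $z\in Z_{i+1}$.
Then $\overline{O_i(y)}=C_iz$.
Since $zhz^{-1}\in hZ_i\subseteq N$, we have $S^nyh\in C_izh=C_iz=\overline{O_i(y)}$, which proves \eqref{e:spread}.

For $l\in L$ and $h\in N$, \eqref{e:spread} gives $(y_0l,y_0lh)\in R_i$.
Translating by $l^{-1}$ and using \eqref{e:generic}, we get $lhl^{-1}\in N$.
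So $N$ is normal in $L$, and we can use the notation $M$, $\Lambda$, $R$ of Section \ref{s:compact}.
Let $p_0\in M$ be the image of $y_0$.
If $l\in L$ and $(p_0,p_0l)\in R$, then there are $y_k\in P$, $n_k\in\Z$ and $h_k\in N$ with $y_k\to y_0$ and $S^{n_k}y_kh_k\to y_0l$.
Hence $(y_0,y_0l)\in R_i$ by \eqref{e:spread}, and $l\in N$ by \eqref{e:generic}.
Proposition \ref{p:compact} now shows that the orbit closure $D$ of $p_0$ in $M$ is compact.
Since $Z_i\subseteq N$ and $C_iN=C_i$, we have $D=C_i/N$.

By compactness and minimality $\pi(D)=X$.
By the definition of $N$, the only point of $D$ above $\pi(p_0)$ is $p_0$.
Suppose that $p$ and $pg$ both lie in $D$, where $g\in\Lambda$, and choose $n_k$ with $T^{n_k}\pi(p)\to\pi(p_0)$.
Compactness forces $S^{n_k}p\to p_0$, so $p_0g=\lim S^{n_k}pg\in D$ and $g=\one$.
Thus $\pi\colon D\longrightarrow X$ is a continuous bijection of compact spaces, and $D$ is the graph of a continuous map $X\longrightarrow G/N$.
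This says that $C_i$ is an invariant $N$-bundle.
\end{proof}

\begin{rem}
No control of the essential ranges at non-generic points was needed.
The first exit in Lemma \ref{l:exit} may well occur at such a point, but the bound on the backward orbit in \eqref{e:exit} carries the contradiction to the one point $p_0$ which we understand.
\end{rem}

Connectedness of the essential range was studied for abelian groups in \cite{A} and \cite{M}, and almost connectedness over arbitrary rotations for abelian groups and Lie groups in \cite{K}.
For a locally connected base the next theorem is due to Greschonig and Hab\"ock \cite{GrH}.
Here it follows from a second application of Proposition \ref{p:compact}.

\begin{theo}[Essential ranges]\label{t:ess}
In the situation of Theorem \ref{t:reg} we have $E_x(f)=gHg^{-1}$ for every $(x,g)\in C$, and the quotient of $H$ by its identity component $H^0$ is compact.
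Thus all essential ranges are conjugate, almost connected subgroups of $G$.
They are connected if $G$ is a connected and simply connected nilpotent Lie group.
\end{theo}

\begin{proof}
Let $C$ be the orbit closure of $y_0=(x_0,g_0)$, and let $\gamma\colon X\longrightarrow G/H$ be the continuous map which defines it.
Fix $(x,g)\in C$.
From $f(n,x')\gamma(x')=\gamma(T^nx')$ and the continuity of $\gamma$ we see that every element of $E_x(f)$ fixes $\gamma(x)=gH$, so $E_x(f)\subseteq gHg^{-1}$.
Conversely, $\one\in E_x(f)$ by recurrence.
For $\one\neq h\in H$ choose integers with $S^{m_k}y_0\to(x,g)$ and $S^{n_k}y_0\to(x,gh)$.
Then $m_k\neq n_k$ for large $k$, and $f(n_k-m_k,T^{m_k}x_0)\to ghg^{-1}$, whence $ghg^{-1}\in E_x(f)$.

Every open normal subgroup $N$ of $H$ has finite index.
Indeed, $H/N$ is discrete, so Proposition \ref{p:compact} applies with $P=C$ and $L=H$.
It shows that the orbit closure $C/N$ is compact, and the fibres of $C/N$ are homeomorphic to $H/N$.

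By van Dantzig's theorem \cite[(7.7)]{HR}, a totally disconnected locally compact group has a compact open subgroup.
So $H$ has an open subgroup $K$ with $K/H^0$ compact.
The open subgroups $K_i=K(Z_i\cap H)$ lead from $K_0=K$ to $K_c=H$, and each is normal in the next.
If $K_{i+1}$ has finite index in $H$, then $K_i$ has only finitely many conjugates in $H$.
Their intersection is open and normal, so it has finite index, and so does $K_i$.
By downward induction $K$ has finite index, and $H/H^0$ is compact.

For the last assertion we argue as in \cite{GrH}.
If $G$ is a connected and simply connected nilpotent Lie group, then $H$ is a Lie group, so $H/H^0$ is discrete and hence of some finite order $k$.
The exponential map of $G$ is bijective and takes the Lie algebra $\mathfrak h$ of $H$ onto $H^0$ (see \cite[Section 1.2]{CG}).
If $\exp\xi\in H$, then $\exp(k\xi)\in H^0$, so $\xi\in\mathfrak h$ and $\exp\xi\in H^0$.
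\end{proof}

\begin{thebibliography}{GrH}
\bibitem[AG]{AG} Akin, Ethan; Glasner, Eli \textit{Topological ergodic decomposition and homogeneous flows}, in: Topological dynamics and applications, Contemp. Math. \textbf{215}, Amer. Math. Soc., 1998, 43--52.

\bibitem[A]{A} Atkinson, Giles \textit{A class of transitive cylinder transformations}, J. London Math. Soc. (2) \textbf{17} (1978), 263--270.

\bibitem[CG]{CG} Corwin, Lawrence; Greenleaf, Frederick \textit{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[GrH]{GrH} Greschonig, Gernot; Hab\"ock, Ulrich \textit{Nilpotent extensions of minimal homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{25} (2005); arXiv:math/0502431.

\bibitem[HK]{HK} Hab\"ock, Ulrich; Kulagin, Vyacheslav \textit{Non-abelian extensions of minimal rotations}, arXiv:0802.4369 (2008).

\bibitem[HR]{HR} Hewitt, Edwin; Ross, Kenneth \textit{Abstract harmonic analysis, Vol. I}, Springer, 1963.

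\bibitem[K]{K} Kulagin, Vyacheslav \textit{On the topological essential range and regularity of cocycles over compact and generic systems}, arXiv:0804.4570 (2008).

\bibitem[LM]{LM} Lema\'nczyk, Mariusz; Mentzen, Mieczys{\l}aw \textit{Topological ergodicity of real cocycles over minimal rotations}, Monatsh. Math. \textbf{134} (2002), 227--246.

\bibitem[M]{M} Mentzen, Mieczys{\l}aw \textit{On groups of essential values of topological cylinder cocycles over minimal rotations}, Colloq. Math. \textbf{95} (2003), 241--253.

\bibitem[S]{S} Struble, Raimond \textit{Metrics in locally compact groups}, Compositio Math. \textbf{28} (1974), 217--222.
\end{thebibliography}
\end{document}
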